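# The reverse Alexandrov–Fenchel inequality without spherical harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp reverse Alexandrov–Fenchel inequality of Kwong, Parkins and Wheeler. The earlier proofs rest on the spectral decomposition of the spherical Laplacian. We obtain the inequality from one application of the ordinary Poincaré inequality, using only the fact that partial derivatives commute. A calculus proof of the Poincaré inequality is included, so no spectral theory enters at any point. We also obtain an exact remainder and an explicit list of the extremal hypersurfaces.

## 1. Introduction

Let $n\ge1$, and let $M\subset\mathbb R^{n+1}$ be a smooth closed hypersurface that is strictly convex, meaning that its principal curvatures are positive. Let $E_k$ be its normalised $k$-th mean curvature, with $E_0=1$ and $E_{-1}=x\cdot\nu$, where $\nu$ is the outward unit normal. Put

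$$
D=\frac1{|\mathbb S^n|}\Big(\int_M E_{n-1}\,d\mu\Big)^2-\int_M E_{n-2}\,d\mu,
\qquad
R=\int_M\frac{E_{n-1}^2-E_{n-2}E_n}{E_n}\,d\mu .
$$

The paper [KPW] contains several results. We take as its main theorem the reverse Alexandrov–Fenchel inequality of its title, which is Theorem 2 there.

**Theorem.** *For every such $M$,*

$$
0\le D\le \frac{n}{2(n+1)}\,R. \tag{1}
$$

*Equality holds on the left exactly for round spheres. Equality holds on the right exactly when the support function of $M$ has the form*

$$
h(z)=Bz\cdot z+p\cdot z,\qquad z\in\mathbb S^n, \tag{2}
$$

*with $B$ a symmetric matrix and $p\in\mathbb R^{n+1}$. A function (2) is the support function of a strictly convex hypersurface if and only if*

$$\lambda_{\max}(B)<2\lambda_{\min}(B).$$

For $n=2$, the upper bound is the reverse Minkowski inequality [KPW, Theorem 3]:

$$
\Big(\int_M H\,d\mu\Big)^2-16\pi|M|\le\frac{8\pi}3\int_M\frac{|\mathring A|^2}{\mathcal K}\,d\mu .
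$$

### Previous proofs

The lower bound in (1) is classical; see [G, S]. For $n=1$, the upper bound is a form of Hurwitz's inequality [H]; see also Lin and Tsai [LT, Lemma 1.7]. We know of two proofs in all dimensions.

* Kwong [K, Theorem 2] proved the equivalent inequality $D\le\frac n{n+2}(R-D)$ in 2021. His is the simpler of the two proofs. It uses the completeness of spherical harmonics, Parseval's identity, and the determination of the first two nonzero eigenvalues of the sphere.
* The proof in [KPW] uses the same spectral facts. It also uses Bochner's formula, an identity for symmetric functions of the principal radii, and a separate computation for $n=1$.

### What is new

The only inequality in our proof, apart from the nonnegativity of a square, is the ordinary Poincaré inequality. This input cannot be weakened. It is equivalent to the lower bound in (1), by (5) below applied to support functions $1+\varepsilon g$. Thus the upper bound, with its sharp constant, follows in a few lines from the lower bound.

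We need no eigenfunction expansion, no information about the second eigenvalue, no Bochner formula and no distinction between dimensions. Kwong's argument is also short once the spectral decomposition of the sphere is granted. The gain over it is that this decomposition is replaced by a single differentiation, formula (6). Nor is the decomposition hidden in the Poincaré inequality, which we prove directly in Section 3.

The proof also gives the exact remainder (8). That equality forces $h$ to have degree at most two was known. The criterion $\lambda_{\max}<2\lambda_{\min}$ settles a problem raised in a remark in [KPW, Section 4.3]: to find a simple algebraic condition for such an $h$ to define a strictly convex hypersurface.

Applying a Poincaré inequality to first derivatives is a familiar device; see [CFM] for Gaussian measure and [BCG] for the sphere. Here we apply it to the derivatives of the extension that is homogeneous of degree two. For the extremal hypersurfaces, suitably centred, these derivatives are linear, so nothing is lost.

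## 2. Proof of the inequalities

### Notation and standard facts

Unmarked integrals are over $\mathbb S^n$, with its standard measure $dz$. We write $\nabla,\Delta$ for the spherical gradient and Laplacian, and $\operatorname{grad},\Delta_e$ for the Euclidean ones. Put

$$
L=\Delta+n,\qquad Q(g)=-\int g\,Lg=\int\big(|\nabla g|^2-ng^2\big).
$$

For a vector-valued function, $L$ acts on each Cartesian component and $Q$ is summed over the components. The Poincaré inequality is the following statement.

> **(P)** If $g$ is smooth and $\int g=0$, then $Q(g)\ge0$, with equality exactly when $g$ is the restriction of a linear function.

If $G(rz)=r^kg(z)$ for $r>0$, then polar coordinates give

$$
\operatorname{grad}G=\nabla g+kgz,\qquad \Delta_eG=\Delta g+k(k+n-1)g\qquad\text{on }\mathbb S^n. \tag{3}
$$

Like the earlier proofs, we identify $M$ with $\mathbb S^n$ by the Gauss map and use the textbook formulas for the support function $h$ [S, Sections 2.5 and 5.3]:

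$$
E_n\,d\mu=dz,\qquad \frac{E_{n-1}}{E_n}=\frac{Lh}{n},\qquad \int_M E_{n-2}\,d\mu=\int_M hE_{n-1}\,d\mu. \tag{4}
$$

The first says that $E_n$ is the Jacobian of the Gauss map. The second holds because the principal radii are the eigenvalues of $\nabla^2h+hI$. The third is Minkowski's integral formula; for $n=1$ it is the definition of $E_{-1}$.

### Step 1. The lower bound

By (4),

$$
\int_M E_{n-1}\,d\mu=\int h,\qquad
\int_M E_{n-2}\,d\mu=\frac1n\int h\,Lh,\qquad
\int_M\frac{E_{n-1}^2}{E_n}\,d\mu=\frac1{n^2}\int(Lh)^2 .
$$

Let $u=h-\bar h$, where $\bar h$ is the mean of $h$. Since $u$ and $\Delta u$ have mean zero, we get

$$
nD=-\int u\,Lu=Q(u),\qquad n^2R=\int\Delta u\,Lu. \tag{5}
$$

Hence $D\ge0$ by (P).

### Step 2. One differentiation

Extend $u$ by $U(rz)=r^2u(z)$, and set $F=\operatorname{grad}U$ and $w=\Delta_eU$. By (3), on the sphere,

$$
F=\nabla u+2uz,\qquad w=\Delta u+2(n+1)u .
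$$

Translating $M$ by $p$ leaves $D$ and $R$ unchanged. It adds to $F$ the field $p+(p\cdot z)z$, whose mean is $\frac{n+2}{n+1}p$. We may therefore assume that $\int F=0$.

Partial derivatives commute, so $\Delta_eF=\operatorname{grad}w$. Now $F$ is homogeneous of degree $1$ and $w$ of degree $0$. By (3), this identity therefore reads

$$
LF=\nabla w\qquad\text{on }\mathbb S^n. \tag{6}
$$

Apply (P) to the components of $F$. Since $z\cdot\nabla w=0$,

$$
0\le Q(F)=-\int F\cdot\nabla w=-\int\nabla u\cdot\nabla w=\int w\,\Delta u. \tag{7}
$$

### Step 3. The upper bound

The function $Lu$ is a convex combination of $w$ and $\Delta u$:

$$2(n+1)Lu=nw+(n+2)\Delta u.$$

By (5) and (7),

$$
n^2R-2n(n+1)D=\int w\,Lu=\frac{n}{2(n+1)}\int w^2+\frac{n+2}{2(n+1)}\,Q(F)\ \ge\ 0. \tag{8}
$$

This proves (1). ∎

## 3. A calculus proof of (P)

We include this classical argument to show that no spectral theory is needed. It is the Gaussian covariance identity (see [BGH]), proved by the rotation device of Maurey and Pisier and applied to a homogeneous function.

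Let $\int g=0$, and put $G(rz)=rg(z)$ for $r\ge0$. Then $G$ is Lipschitz, and smooth away from the origin. Write $Y=\operatorname{grad}G$.

Let $\xi,\eta$ be independent standard Gaussian vectors in $\mathbb R^{n+1}$. The direction of $\xi$ is uniform and independent of $|\xi|$, and $\mathbb E|\xi|^2=n+1$. Hence $\mathbb EG(\xi)=0$ and, by (3),

$$
\frac{Q(g)}{|\mathbb S^n|}=\mathbb E|Y(\xi)|^2-\mathbb E\,G(\xi)^2 .
$$

Put $\xi_t=\xi\cos t+\eta\sin t$ and $\eta_t=\frac{d}{dt}\xi_t$. For each $t$, these are again independent standard Gaussian vectors, and $\xi=\xi_t\cos t-\eta_t\sin t$. Almost surely the path $\xi_t$ avoids the origin. Therefore

$$
\begin{aligned}
\mathbb E\,G(\xi)^2
&=\mathbb E\big[G(\xi)\,(G(\xi)-G(\eta))\big]\\
&=-\int_0^{\pi/2}\mathbb E\big[G(\xi)\,\eta_t\cdot Y(\xi_t)\big]\,dt\\
&=\int_0^{\pi/2}\sin t\;\mathbb E\big[Y(\xi)\cdot Y(\xi_t)\big]\,dt .
\end{aligned}
$$

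The last step is Gaussian integration by parts in $\eta_t$, with $\xi_t$ fixed: $\mathbb E[\eta\,\varphi(\eta)]=\mathbb E[\operatorname{grad}\varphi(\eta)]$ for Lipschitz $\varphi$. Since $\int_0^{\pi/2}\sin t\,dt=1$, we conclude that

$$
\frac{Q(g)}{|\mathbb S^n|}=\frac12\int_0^{\pi/2}\sin t\;\mathbb E\,|Y(\xi)-Y(\xi_t)|^2\,dt\ \ge\ 0 .
$$

For $0<t\le\pi/2$, the pair $(\xi,\xi_t)$ has an everywhere positive density. So equality holds exactly when $Y$ is constant, that is, when $G$ is linear. ∎

## 4. The equality cases

**Lower bound.** By (5) and (P), $D=0$ exactly when $u$ is linear. This means that $M$ is a round sphere.

**Upper bound.** Suppose equality holds, and translate $M$ as in Step 2. By (8), $Q(F)=0$, so $F$ is linear by (P). Hence $2u=F\cdot z$ is a quadratic form. Writing $\bar h=\bar h|z|^2$ and undoing the translation gives (2).

Conversely, let $h$ be given by (2), and translate so that $p=0$. Then $U$ is the quadratic form of the trace-free part of $B$. Thus $w=0$, and the first equality in (8) gives equality in the upper bound.

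**Convexity.** A smooth function $h$ is the support function of a strictly convex hypersurface exactly when $\nabla^2h+hI$ is positive definite [S, Section 2.5]. Let $h$ be given by (2), and let $z,v$ be orthonormal. Differentiating twice along the great circle $z\cos t+v\sin t$ gives

$$
\nabla^2h(v,v)+h(z)=2\,Bv\cdot v-Bz\cdot z .
$$

The minimum over orthonormal pairs is $2\lambda_{\min}(B)-\lambda_{\max}(B)$, attained at a pair of eigenvectors. This gives the stated criterion and completes the proof of the Theorem. ∎

Any non-scalar $B$ satisfying the criterion gives equality with $D>0$. So the constant in (1) is sharp in every dimension.

## 5. The anisotropic companion

The planar anisotropic inequality [KPW, Theorem 1] is independent of (1), and its proof can also be shortened. We keep the Cauchy–Schwarz step of [KPW]. We do not need their area formula for normal graphs or the anisotropic isoperimetric inequality.

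Let $\gamma$ be a smooth, simple, closed, strictly convex curve in a Minkowski plane, positively oriented and of Minkowski length $\mathscr L$. Primes and integrals now refer to Minkowski arclength. The Minkowski tangent $T$, normal $N$ and curvature $\kappa>0$ satisfy the frame equations

$$
\gamma'=T,\qquad N'=-\kappa T,\qquad T\wedge N=1,
$$

and $N$ traces the isoperimetrix $\mathcal I$. Let $\mathscr A(c)=\frac12\int c\wedge c'$ denote signed area. Then $2\mathscr A(\mathcal I)=\int\kappa$.

The evolute $e=\gamma+\kappa^{-1}N$ has $e'$ parallel to $N$. Since $\int(\gamma\wedge e)'=0$,

$$
2\mathscr A(\gamma)-2\mathscr A(e)=\int(\gamma-e)\wedge(\gamma+e)'=\int\kappa^{-1}.
$$

The Cauchy–Schwarz inequality $\mathscr L^2\le\int\kappa\int\kappa^{-1}$ now gives their result:

$$
\mathscr L^2-4\mathscr A(\gamma)\mathscr A(\mathcal I)\le-4\mathscr A(\mathcal I)\mathscr A(e)\le4\mathscr A(\mathcal I)\,|\mathscr A(e)| .\qquad∎
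$$
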